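# Trees, odd cycles and the density of Ramsey graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ramsey density $m^*(F,r)$ measures how sparse a graph can be if every $r$-coloring of its edges contains a monochromatic copy of $F$. We show that trees are the only obstruction to small Ramsey density: a family of graphs has bounded Ramsey density if and only if some tree is contained in none of its members. In particular, $m^*(F,r)$ is bounded in terms of $r$ and the maximum degree of $F$. We also take up a problem of Mütze and Peter on non-bipartite graphs. For long odd cycles, and for all non-bipartite long subdivisions, the least degeneracy of a Ramsey graph is exactly $2^r$, and the Ramsey density is at most $\frac34\cdot 2^r$. This is within a factor of $3/2$ of the known lower bound. The constant $\frac34$ is asymptotically exact when the subdivision has a block of large maximum degree.

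## 1. Introduction

A graph $G$ is *$(F,r)$-Ramsey* if, however its edges are colored with $r$ colors, some color class contains a copy of $F$. By Ramsey's theorem [Ram30], every sufficiently large complete graph qualifies. The theorems of Folkman [Fol70] and of Nešetřil and Rödl [NR76] show that $G$ need not be dense locally, as it can be chosen with the same clique number as $F$. To measure how dense $G$ has to be globally, Rödl and Ruciński [RR93] defined the *Ramsey density*

$$m^*(F,r):=\inf\{m(G)\mid G\text{ is }(F,r)\text{-Ramsey}\},\qquad\text{where}\qquad m(G):=\max_{H\subseteq G}\frac{e(H)}{v(H)}.$$

A close relative is $d^*(F,r)$, the least $d$ for which some $(F,r)$-Ramsey graph is *$d$-degenerate*, i.e., has a vertex ordering in which each vertex has at most $d$ earlier neighbors. We have $m^*\le d^*\le 2m^*$.

Kurek and Ruciński [KR05] showed that for cliques the infimum is attained by the smallest complete Ramsey graph. Mütze and Peter [MP13] gave nearly sharp estimates for even cycles, unbalanced complete bipartite graphs and short paths. They also proved that $m^*(F,r)<r(d-1)+1$ if $F$ is bipartite and all degrees on one side are at most $d$. Thus arbitrarily large graphs can have bounded Ramsey density. Sparseness of $F$ does not guarantee this, since Kamčev, Liebenau, Wood and Yepremyan [KLWY21] showed that $d^*(F,2)$ is unbounded already on trees. This leaves the basic question of which graphs have sparse Ramsey graphs at all.

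For non-bipartite $F$ we always have $m^*(F,r)\ge 2^{r-1}$ [RR93], but good upper bounds have been lacking. Mütze and Peter asked for tight bounds in this case, and for odd cycles in particular. From [HKŁ95] they derived an upper bound for odd cycles that is independent of the length, but of tower type in $r$. The best bounds known to us come from Ramsey graphs of bounded degree. For long odd cycles, the construction of Bradač, Draganić and Sudakov [BDS24] has maximum degree $O(r2^{5r})$. For $r=2$, Jiang, Milans and West [JMW13] achieve maximum degree $3458$.

### 1.1. Our results

We answer the first question completely, and we determine the Ramsey density of long odd cycles up to a factor of $3/2$.

#### Graphs that exclude a tree

A graph is *$T$-free* if it has no subgraph, induced or not, that is isomorphic to $T$.

**Theorem 1** (Bounded Ramsey density). *For every tree $T$ and every $r\ge2$ there is a tree $T'$ such that every $T$-free graph $F$ has a $T'$-free $(F,r)$-Ramsey graph. Moreover, for every family $\mathcal F$ of graphs and every $r\ge2$,*

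$$\sup_{F\in\mathcal F}m^*(F,r)<\infty\quad\Longleftrightarrow\quad\text{there is a tree }T\text{ such that every }F\in\mathcal F\text{ is }T\text{-free}.$$

The implication from left to right is the theorem of [KLWY21]; the converse is new. The condition on the right does not involve $r$, so boundedness for two colors implies boundedness for every fixed number of colors.

Taking a star for $T$, we obtain a function $g$ such that every graph $F$ satisfies

$$m^*(F,r)\le g(\Delta(F),r).\tag{1}$$

We know of no earlier bound of this kind, even for the class of cubic graphs. A well-known open problem (see [HMR14, CM26]) asks whether graphs of bounded degree have Ramsey graphs of bounded *maximum* degree. By (1), they have Ramsey graphs in which all subgraphs have bounded *average* degree.

#### Odd cycles and subdivisions

An *$L$-subdivision* is a graph obtained from a loopless multigraph by replacing its edges with internally disjoint paths, each of length at least $L$. Every cycle of length at least $2L$ is an example.

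**Theorem 2** (Odd cycles and subdivisions). *For every $r\ge2$ there is an $L=L(r)$ such that every non-bipartite $L$-subdivision $F$ satisfies*

$$d^*(F,r)=2^r\qquad\text{and}\qquad \tfrac12\cdot2^r\le m^*(F,r)\le\tfrac34\cdot2^r.$$

*For the statement about $d^*$ one may take $L=3\cdot2^r+24$.*

The lower bounds are those of [RR93]. Note that $L$ depends neither on the order nor on the degrees of $F$. For two colors and long odd cycles we get $2\le m^*(C_\ell,2)\le3$.

#### The constant 3/4

For subdivisions in general, the upper bound in Theorem 2 is asymptotically the truth.

**Theorem 3** (Matching lower bound). *For every $\varepsilon>0$ there are $D$ and $r_0$ with the following property. If $r\ge r_0$, and $F$ is a non-bipartite graph that has a 2-connected subgraph of maximum degree at least $D$, then*

$$m^*(F,r)\ge\big(\tfrac34-\varepsilon\big)2^r.$$

For example, let $F_r$ consist of two vertices joined by $r$ internally disjoint paths of length at least $L(r)$, not all of the same parity. Then $m^*(F_r,r)=(\frac34+o(1))2^r$ as $r\to\infty$. Theorem 3 does not apply to cycles, and their exact constant remains open.

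### 1.2. Organization of this paper

Section 2 fixes notation and recalls three standard tools. Theorems 1, 2 and 3 are proved in Sections 3, 4 and 5, which can be read independently. Section 6 lists some open questions.

## 2. Some general tools

We write $[n]:=\{1,\dots,n\}$, and $|P|$ denotes the number of edges of a path $P$. For a finite set $B\subseteq\mathbb Q$ with elements $b_1<\dots<b_k$ and for $I\subseteq[k]$ we put

$$B[I]:=\{b_i\mid i\in I\}.$$

In a step-by-step construction, a rational number is *new* if it has not appeared before. Every open interval contains new numbers.

**Lemma 4** (Ramsey's theorem [Ram30]). *For all $k\ge0$ and $p,n\ge1$ there is an $N=N(k,p,n)\ge n$ with the following property. For every $p$-coloring of the subsets of $[N]$ of size at most $k$, there is an $n$-element set $Y\subseteq[N]$ within which the color of such a subset depends only on its size.*

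**Lemma 5** (Bipartite color classes). *The edges of a graph can be partitioned into $j$ bipartite graphs if and only if its chromatic number is at most $2^j$.*

*Proof.* Both statements say that the vertices can be labeled with vectors from $\{0,1\}^j$ so that the ends of every edge differ in some coordinate. ∎

**Lemma 6** (Lopsided local lemma [ES91]). *Let $(A_z)$ be events indexed by the vertices of a finite graph of maximum degree at most $\Delta$, where $\Delta\ge1$. Suppose that*

$$\Pr\Big[A_z\;\Big|\;\bigcap_{z'\in S}\overline{A_{z'}}\Big]\le\frac1{4\Delta}$$

*for every $z$ and every set $S\not\ni z$ of non-neighbors of $z$ for which the left side is defined. Then with positive probability none of the events occurs.*

## 3. Proof of Theorem 1

### 3.1. Layerings

A *$(d,t)$-layering* of a graph is a partition of its vertices into independent sets $V_1,\dots,V_t$, possibly empty, such that every vertex has at most $d$ neighbors in earlier sets. These neighbors are its *parents*.

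**Lemma 7** (Layerings and trees).

1. *If $T$ is a tree on $h\ge2$ vertices, then every $T$-free graph $F$ has an $(h,h^2)$-layering.*
2. *If $G$ has a $(d,t)$-layering, then $m(G)\le d$, and $G$ does not contain the complete $(d+1)$-ary tree of height $t$.*

*Proof.* For the first part let $W_0:=V(F)$, and let $W_{i+1}$ consist of the vertices of $W_i$ that have at least $h$ neighbors in $W_i$. Order the vertices of $T$ as $z_1,\dots,z_h$ so that each $z_i$ with $i\ge2$ has exactly one earlier neighbor. If $W_{h-1}$ were nonempty, we could embed $T$ greedily, placing $z_i$ in $W_{h-i}$. Indeed, the earlier neighbor of $z_i$ is placed in $W_{h-i+1}$, so it has an unused neighbor in $W_{h-i}$. Hence $W_{h-1}=\emptyset$.

Each set $W_i\setminus W_{i+1}$ induces a graph of maximum degree less than $h$, so it splits into $h$ independent sets. List all these sets in order of decreasing $i$. The parents of a vertex of $W_i\setminus W_{i+1}$ lie in $W_i$, so there are fewer than $h$ of them.

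For the second part, $G$ is $d$-degenerate, which gives $m(G)\le d$. In a copy of the $(d+1)$-ary tree, every non-leaf would have a child in a later layer. Starting at the root, we would thus visit $t+1$ different layers. ∎

### 3.2. The host graph

**Proposition 8** (Layered graphs have layered Ramsey graphs). *For all $d\ge1$ and $t,r\ge2$ there are $d'$ and $t'$ such that every graph $F$ with a $(d,t)$-layering has an $(F,r)$-Ramsey graph with a $(d',t')$-layering.*

For $t=2$ this follows from [MP13, Lemma 5], which uses a point–set incidence graph from [SZZ10]. We use the inclusion graph on sets of many different sizes. The device of padding a set so that given elements land in prescribed positions is familiar from the induced Ramsey theorem for bipartite graphs (see [Die17, Section 9.3]). Here it is applied layer after layer.

*Proof.* Choose $s$ such that $K_s$ is $(K_t,r)$-Ramsey. With the function from Lemma 4 define

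$$k_0:=0,\qquad k_j:=N(k_{j-1},\,r,\,dk_{j-1}+1)\quad\text{for }j=1,\dots,s.$$

These numbers are strictly increasing and do not depend on $F$. Put $n:=N(k_s,\,r^{2^{k_s}},\,k_sv(F))$. The vertices of $G$ are the subsets of $[n]$ whose size is one of $k_1,\dots,k_s$, and two of them are adjacent if one properly contains the other. Grouping the vertices by size gives a $(2^{k_s},s)$-layering.

Fix an $r$-coloring of the edges of $G$. We apply Ramsey's theorem three times.

First, the *pattern* of a vertex $B$ of size $k_j$ is the map that assigns to every $I\subseteq[k_j]$ with $|I|\in\{k_1,\dots,k_{j-1}\}$ the color of the edge $\{B[I],B\}$. For each $j$ there are at most $r^{2^{k_s}}$ patterns. Hence there is a set $Y\subseteq[n]$ of size $k_sv(F)$ such that, for every $j$, all $k_j$-element subsets of $Y$ have the same pattern $\pi_j$.

Second, $\pi_j$ is itself an $r$-coloring of subsets of $[k_j]$. By the choice of $k_j$ there is a set $J_j\subseteq[k_j]$ of size $dk_{j-1}+1$ such that, for each $i<j$, all $k_i$-element subsets of $J_j$ receive the same color $c(i,j)$ under $\pi_j$. Thus for $i<j$,

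$$B\subseteq Y,\quad |B|=k_j,\quad A\subseteq B[J_j],\quad |A|=k_i\qquad\Longrightarrow\qquad\{A,B\}\text{ has color }c(i,j).\tag{2}$$

Third, by the choice of $s$ there are indices $j_1<\dots<j_t$ on whose pairs $c$ is constant, say red.

Let $V_1,\dots,V_t$ be a $(d,t)$-layering of $F$. Going through the layers in order, we assign to each $v\in V_a$ a set $\Phi(v)\subseteq\mathbb Q$ of size $k_{j_a}$ such that

$$\Phi(u)\subseteq\Phi(v)[J_{j_a}]\quad\text{for every parent }u\text{ of }v.\tag{3}$$

To do so, let $U$ be the union of the sets assigned to the parents of $v$. Then $|U|\le dk_{j_a-1}<|J_{j_a}|$. Select $|U|$ positions in $J_{j_a}$. Insert new numbers below, between and above the elements of $U$ to obtain a set $\Phi(v)$ of size $k_{j_a}$ in which $U$ occupies exactly the selected positions. This gives (3). Every $\Phi(v)$ contains a new number, so $\Phi$ is injective.

At most $|Y|$ numbers have been used. After applying an increasing map, which preserves (3), we may assume that they all lie in $Y$. By (2) and (3), $\Phi$ embeds $F$ into the red subgraph of $G$. ∎

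*Proof of Theorem 1.* The first assertion and the implication from right to left follow from Lemma 7 and Proposition 8.

For the other implication we use [KLWY21, Theorem 1.3]: for every $d$ there is a tree $T_d$ such that no $d$-degenerate graph is $(T_d,2)$-Ramsey. Suppose that $C$ is an integer with $m^*(F,r)<C$ for all $F\in\mathcal F$. Then each $F\in\mathcal F$ has a $2C$-degenerate $(F,r)$-Ramsey graph, which is also $(F,2)$-Ramsey. Hence $F$ is $T_{2C}$-free. ∎

## 4. Proof of Theorem 2

We start from a finite structure that depends only on $r$, called a template, and expand it into a much larger graph, its lift. On a suitable part of the lift, any coloring is inherited from a coloring of the template. We identify two configurations in the template whose lifts contain all long subdivisions, and we then construct templates in which these configurations are unavoidable.

### 4.1. Templates and their lifts

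A *template* is a loopless multigraph $H$ whose vertices are partitioned into a sequence of finite *cells* $Q_1,Q_2,\dots$, each inducing a simple complete graph. Edges inside a cell are *cell edges*. An edge from a vertex $v$ to a vertex $u$ in an earlier cell is a *back edge of $v$*, and it *leads to* $u$. A vertex that has $b$ back edges and lies in a cell of size $s$ has *load* $b+(s-1)/2$.

Let $H$ be a finite template. We define integers $k_j$ recursively by

$$k_j:=1+\sum_e k_{i(e)},$$

where $e$ ranges over the back edges of all vertices of $Q_j$, and $Q_{i(e)}$ is the cell to which $e$ leads. Split $[k_j-1]$ into disjoint intervals $I_e$ of size $k_{i(e)}$, one for each such $e$. The last position $k_j$ belongs to none of these intervals.

**Definition 9** (Lift). For $Y\subseteq\mathbb Q$, the graph $H\langle Y\rangle$ has a vertex $(v,B)$ for every $j$, every $v\in Q_j$ and every $k_j$-element set $B\subseteq Y$. We call $(v,B)$ an *instance* of $v$ with *support* $B$. The edges are the following.

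- *Over* a cell edge $vv'$ lie all edges $\{(v,B),(v',B)\}$.
- *Over* a back edge $e$ of $v$ that leads to $u$ lie all edges $\{(v,B),(u,B[I_e])\}$.

For $K\subseteq E(H)$, we write $\widetilde K$ for the spanning subgraph of the infinite graph $H\langle\mathbb Q\rangle$ formed by the edges over $K$.

The lift is a simple graph, since parallel back edges have disjoint intervals.

**Lemma 10** (Lifts are sparse and Ramsey). *Let $H$ be a finite template with all loads at most $\lambda$. Suppose that every $r$-coloring of $E(H)$ has a color class $K$ such that $\widetilde K$ contains a copy of $F$. Then $m^*(F,r)\le\lambda$. If all cells are single vertices, then also $d^*(F,r)\le\lambda$.*

*Proof.* Let $G:=H\langle[n]\rangle$ with $n$ large. Charge every edge over a back edge of $v$ to its end that is an instance of $v$. Split every other edge equally between its two ends. Each instance of $v$ receives the load of $v$, so $m(G)\le\lambda$. If all cells are single vertices, then in the order of the cells every vertex of $G$ has at most $\lambda$ earlier neighbors.

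Fix an $r$-coloring of $E(G)$ and let $k:=\max_jk_j$. An edge of $G$ is determined by the edge of $H$ below it and by the set $B$ in Definition 9. For every $B\subseteq[n]$ of size at most $k$, record the colors of the edges determined by $B$, indexed by the corresponding edges of $H$. The number of possible records does not depend on $n$.

By Lemma 4 there is a set $Y$ of size $kv(F)$ such that the color of an edge of $H\langle Y\rangle$ depends only on the edge of $H$ below it. This defines an $r$-coloring of $E(H)$, so $\widetilde K$ contains a copy of $F$ for one of its color classes $K$. The supports in this copy involve at most $|Y|$ numbers. An increasing map of these numbers into $Y$ yields a monochromatic copy of $F$ in $G$. ∎

### 4.2. Paths of prescribed length

Let $H$ be a template and let $K\subseteq E(H)$.

A *fork* in $K$ is a pair of distinct back edges in $K$ of the same vertex. A vertex is *anchored* if its component in the graph formed by the back edges in $K$ contains a fork. Thus the ends of a back edge in $K$ are either both anchored or both not anchored, and a vertex that is not anchored has at most one back edge in $K$. The two configurations we need are:

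- **(A)** an odd cycle in $K$ all of whose vertices are anchored;
- **(B)** four edges of $K$, namely a cell edge $vv'$, back edges of $v$ and of $v'$ that lead to the same vertex $p$, and a back edge of $p$.

**Proposition 11** (Lifts contain all long subdivisions). *If $H$ is finite and $K$ contains (A) or (B), then there is an $L$ such that $\widetilde K$ contains every $L$-subdivision.*

For the rest of this subsection $H$ is finite. Adding the same rational number to the elements of all supports is an automorphism of $\widetilde K$. Such a *translation* can move any finite subgraph off any finite set of vertices.

For a vertex $f$ of $H$, let $S(f)$ be the set of positive integers $n$ with the following property: any two distinct instances of $f$ are joined in $\widetilde K$ by a path of length $n$, and the interior of this path can be chosen to avoid any given finite set of vertices.

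An *arch of length 2* is a fork. An *arch of length 3* is a cell edge in $K$ together with one back edge in $K$ of each of its ends. In either case let $e,e'$ be the two back edges, named so that $I_e$ precedes $I_{e'}$. The vertex to which $e$ leads is the *foot* of the arch.

**Lemma 12** (Connecting instances).

1. *$S(f)$ is closed under addition.*
2. *If $n_0\in S(f)$ and some path of length $n\ge1$ in $\widetilde K$ joins two instances of $f$, then $n+2n_0\in S(f)$.*
3. *If $f$ is the foot of an arch of length $a$, then $2a\in S(f)$.*

*Proof.* For the first part, pass through a third instance of $f$ outside the forbidden set, and choose the two paths one after the other. For the second part, translate the given path off the forbidden set and off the two given instances. Then connect its ends to these instances by paths of length $n_0$. In both cases each interior is chosen to avoid all vertices considered so far.

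For the third part, let $e'$ lead to $f'$, and let $(f,A_1)$ and $(f,A_2)$ be distinct instances. Choose a support $A'$ for $f'$ consisting of new numbers above $A_1\cup A_2$. For $i=1,2$, add new numbers to $A_i\cup A'$ to obtain a support $B_i$ with $B_i[I_e]=A_i$ and $B_i[I_{e'}]=A'$. Over the arch lies a path of length $a$ from $(f,A_i)$ to $(f',A')$ whose interior vertices have support $B_i$. The two paths together form a path of length $2a$. Every support in its interior contains a new number, so the interior can be made to avoid any finite set. ∎

*Proof of Proposition 11.* It suffices to find a vertex $f$ such that $S(f)$ contains two coprime integers $n_1,n_2$. By Lemma 12(1), $S(f)$ then contains every integer that is at least $L:=(n_1-1)(n_2-1)$. We can therefore embed any $L$-subdivision by mapping its branch vertices to distinct instances of $f$ and adding its paths one at a time.

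*Configuration (B).* The vertex $p$ is the foot of an arch of length 3, so $6\in S(p)$. Over this arch lies a path of length 3 between two instances of $p$. Moreover, two instances of $p$ whose supports differ only in their largest element have a common neighbor, reached over the back edge of $p$. By Lemma 12(2) we get $14,15\in S(p)$.

*Configuration (A).* Consider the components of the graph of back edges in $K$ that contain a fork. In each of them choose a spanning tree, rooted at the foot of a fork. Every root $f$ satisfies $4\in S(f)$. For an anchored vertex $v$, let $f(v)$ be the root of its tree and $P_v$ the tree path from $v$ to $f(v)$.

*Claim. If $e=vv'\in K$ joins two anchored vertices and is not a tree edge, then $\widetilde K$ contains a path of length $|P_v|+1+|P_{v'}|$ from an instance of $f(v)$ to an instance of $f(v')$.*

Take an edge $\{(v,B),(v',B')\}$ over $e$. Starting at $(v,B)$, follow $P_v$ in $\widetilde K$ by these rules:

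- When $P_v$ *descends* along a back edge $g$ to an earlier cell, replace the current support $A$ by $A[I_g]$.
- When $P_v$ *ascends* along $g$, replace $A$ by a support $A'$ with $A'[I_g]=A$ whose other elements are new.

Then follow $P_{v'}$ from $(v',B')$ in the same way. Each of the two walks is a path, as it lies over a path. We have to show that they are disjoint.

Every ascent introduces a new number. A descent directly after an ascent uses a different back edge, so from then on the supports consist entirely of numbers introduced by this path. Hence, from the first ascent on, every support on either path contains a number that does not occur on the other path.

It remains to compare the initial descending segments. On the first path, the supports in this segment are $B$ and possibly some nonempty subsets of $B[I_g]$, where $g$ is a tree edge and a back edge of $v$.

- If $e$ is a cell edge, then $v'\ne v$ and $B'=B$. Any further supports in the second segment are subsets of $B[I_{g'}]$ for a back edge $g'$ of $v'$, and $g'\neq g$.
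- If $e$ is a back edge, say of $v$, then all supports in the second segment are subsets of $B'=B[I_e]$. Here $e\ne g$, because $e$ is not a tree edge.

Different back edges of a cell have disjoint intervals, so in both cases the segments are disjoint. This proves the claim.

Now consider the odd cycle from (A). The sum of $|P_v|+1+|P_{v'}|$ over its edges $vv'$ is odd. A tree edge contributes an even number, and its ends have the same root. So the paths given by the claim for the non-tree edges have odd total length. In cyclic order, each of them ends at an instance of the root at which the next one begins.

Translate these paths to make them disjoint, and chain them into a single path using connections of length 4. We obtain a path of odd length $n$ between two instances of the same root $f$. By Lemma 12(2), $S(f)$ contains the coprime numbers $4$ and $n+8$. ∎

*Proof of Theorem 2: degeneracy and lower bound.* If $F$ is not bipartite, then by Lemma 5 every $(F,r)$-Ramsey graph has chromatic number greater than $2^r$. Such a graph has a subgraph of minimum degree at least $2^r$. Hence $d^*(F,r)\ge2^r$ and $m^*(F,r)\ge2^{r-1}$.

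For the upper bound on $d^*$, regard $K_{2^r+1}$ as a template whose cells are single vertices. (The same clique serves as a gadget in [BDS24].) All loads are at most $2^r$. By Lemma 5, every $r$-coloring contains a monochromatic odd cycle $K$, of some length $n\le2^r+1$. The last vertex of $K$ in the order of the cells carries a fork, so $K$ is a configuration (A).

In the proof above, $K$ has a single non-tree edge, and the claim gives a path of length $n$. So $4,n+8\in S(f)$, and $S(f)$ contains all integers from $3(n+7)\le3\cdot2^r+24$ on. Lemma 10 completes the proof. ∎

### 4.3. A template of smaller load

Put $\lambda:=\frac34\cdot2^r$. Let $H_0$ be the empty template. We obtain $H_{n+1}$ from $H_n$ as follows. For every multiset $U$ of vertices of $H_n$, possibly empty, and every $s\ge1$ with

$$2|U|+s-1\le2\lambda,\tag{4}$$

append a cell of size $s$, and give each of its vertices one back edge to each element of $U$, counted with multiplicity. Every $H_n$ is finite and has all loads at most $\lambda$. Let $H_\infty$ be the union of the $H_n$.

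**Proposition 13** (The configurations are unavoidable). *Every $r$-coloring of the edges of $H_\infty$ has a color class that contains (A) or (B).*

The idea is to label the vertices by vectors from $\{0,1\}^r$ as in Lemma 5, and to join a cell of size $2^{r-1}+1$ to one vertex of each label with even coordinate sum. The resulting load is $2^{r-1}+2^{r-2}=\lambda$. Two vertices of the cell must share a label, and this forces a monochromatic triangle. A triangle alone may yield only cycle lengths divisible by 3, and the bookkeeping below deals with this difficulty.

*Proof.* Suppose that no color class contains (A) or (B). A vertex is *$c$-anchored* if it is anchored with respect to the class of color $c$. It is *$c$-loose* if it is not $c$-anchored and has no back edge of color $c$.

*Labels.* Since (A) does not occur, for each color $c$ there is a map $\xi_c$ from the $c$-anchored vertices to $\{0,1\}$ that takes different values on any two of them joined in color $c$. A *label* of a vertex $v$ is any vector $x\in\{0,1\}^r$ such that $x_c=\xi_c(v)$ whenever $v$ is $c$-anchored. A vertex may have several labels. We write $x^c$ for the vector obtained from $x$ by changing coordinate $c$.

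Let $\Lambda$ be the set of all labels of all vertices. Let $\Gamma\subseteq\Lambda$ be the set of labels of those vertices that are loose in no color. For each $y\in\Lambda$ fix a vertex $p_y$ with label $y$, and choose it to be loose in no color if $y\in\Gamma$.

Split $\Lambda$ into $\Lambda_0$ and $\Lambda_1$ by the parity of the coordinate sum, and put $\Gamma_i:=\Gamma\cap\Lambda_i$. The two numbers $2|\Lambda_i|+|\Lambda_i\setminus\Gamma_i|+|\Gamma_{1-i}|$, $i=0,1$, add up to $3|\Lambda|\le4\lambda$. Exchanging the names of the two parts if necessary, we may assume that

$$2|\Lambda_0|+|\Lambda_0\setminus\Gamma_0|+|\Gamma_1|\le2\lambda.\tag{5}$$

*Choosing a cell.* Let $E$ be the set of all $x\in\Gamma_1$ for which there is a color $c$ such that $x^c\in\Lambda$ and $p_{x^c}$ is $c$-loose. Fix one such color $c(x)$ for each $x\in E$, and put $M:=\{x^{c(x)}\mid x\in E\}$. Then $|M|\le|E|$ and $M\subseteq\Lambda_0\setminus\Gamma_0$.

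Form the multiset $U$ by taking $p_y$ once for each $y\in\Lambda_0\setminus M$ and twice for each $y\in M$. Put $s:=|\Gamma_1\setminus E|+1$. We have

$$2|U|+s-1=2|\Lambda_0|+2|M|+|\Gamma_1|-|E|\le2|\Lambda_0|+|M|+|\Gamma_1|,$$

so (5) implies (4). Let $Q$ be a cell of $H_\infty$ that was appended for $U$ and $s$. For each $y\in\Lambda_0$, every vertex of $Q$ has one or two back edges that were added on account of $y$. We call them its *$y$-edges*. They lead to $p_y$.

*Labeling the cell.* We select a label $x=x(v)$ for each $v\in Q$. If $v$ is $c$-anchored, then $x_c:=\xi_c(v)$. Otherwise $v$ has at most one back edge of color $c$. If there is one and it is a $y$-edge, put $x_c:=1-y_c$. If there is none, put $x_c:=0$. Then

$$\text{if a }y\text{-edge of }v\text{ has color }c,\text{ then }x_c\ne y_c.\tag{6}$$

Indeed, if $v$ is not $c$-anchored, this holds by construction. If $v$ is $c$-anchored, then so is $p_y$, and $x_c=\xi_c(v)\ne\xi_c(p_y)=y_c$.

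By (6), $x$ differs from every $y\in\Lambda_0$, so $x\in\Lambda_1$. Consequently, if $x^c$ lies in $\Lambda$, then it lies in $\Lambda_0$, and (6) gives:

$$\text{if }x^c\in\Lambda,\text{ then }v\text{ has an }x^c\text{-edge, and all its }x^c\text{-edges have color }c.\tag{7}$$

If $v$ is not $c$-anchored, then $x^c$ is another label of $v$, so by (7) it has a back edge of color $c$. Thus $v$ is loose in no color, and $x\in\Gamma_1$.

Furthermore, $x\notin E$. Otherwise, for $c=c(x)$, the two $x^c$-edges of $v$ would form a fork of color $c$ by (7). Then $p_{x^c}$ would be $c$-anchored, although it is $c$-loose.

*The contradiction.* We have mapped $Q$ into the smaller set $\Gamma_1\setminus E$, so two vertices $v,v'\in Q$ receive the same label $x$. Let $c$ be the color of the edge $vv'$. By the choice of $\xi_c$, the vertices $v$ and $v'$ are not both $c$-anchored. Hence $x^c\in\Lambda$, and by (7) both have a back edge of color $c$ to $p:=p_{x^c}$.

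The vertex $p$ is not $c$-anchored, as otherwise both $v$ and $v'$ would be. It has no back edge of color $c$, as (B) does not occur. So $p$ is $c$-loose, and therefore $x\in E$. This is a contradiction. ∎

*Proof of Theorem 2: upper bound for the density.* An occurrence of (A) or (B) is witnessed by finitely many edges. Suppose that every $H_n$ had an $r$-coloring in which no color class contains (A) or (B). Then König's infinity lemma would give such a coloring of $H_\infty$, contrary to Proposition 13. So there is an $n=n(r)$ such that every $r$-coloring of $E(H_n)$ has a color class containing (A) or (B).

Let $L$ be the largest value that Proposition 11 yields for the finitely many edge sets of $H_n$ that contain (A) or (B). By Lemma 10, every $L$-subdivision $F$ satisfies $m^*(F,r)\le\lambda$. ∎

## 5. Proof of Theorem 3

We partition the vertices of a sparse graph into $q=2^{r-1}$ classes. The edges between classes can be handled with $r-1$ colors, and the following proposition takes care of the edges inside the classes.

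**Proposition 14** (Partition with blocks of small degree). *For every $0<\delta<1/2$ there are $D$ and $q_0$ such that the following holds for $q\ge q_0$. The vertices of every graph $G$ with*

$$m(G)\le\tfrac32(1-\delta)^2q\tag{8}$$

*can be $q$-colored so that every 2-connected subgraph inside a color class has maximum degree less than $D$.*

Following the general strategy of [HS06, HW19], we find a set of vertices of small degree to which any coloring of the remaining graph can be extended. For $X\subseteq V(G)$ and $v\in X$, let $b(v)$ be the number of neighbors of $v$ outside $X$, and put

$$X^+:=\{v\in X\mid b(v)\ge(1-\delta)q\}.$$

We write $\deg_A(v)$ for the number of neighbors of $v$ in a set $A$.

**Lemma 15** (A removable set). *Every nonempty graph $G$ satisfying (8) has a nonempty set $X$ of vertices, all of degree at most $3q/\delta$, such that*

$$b(v)+\deg_{X^+}(v)\le2(1-\delta)q\qquad\text{for all }v\in X^+.\tag{9}$$

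*Proof.* Let $X_0$ be the set of vertices of degree at most $3q/\delta$. The average degree of $G$ is at most $3q$, so $|X_0|\ge(1-\delta)v(G)$. Start with $X:=X_0$. As long as some vertex of $X^+$ violates (9), remove it from $X$ and update $b$ and $X^+$.

Suppose that this process removes all of $X_0$. Let $b_v$ and $d_v$ be the values of $b(v)$ and $\deg_{X^+}(v)$ at the moment when $v$ is removed. The sum $\sum_vd_v$ counts the pairs $(v,u)$ of adjacent vertices such that $v$ is removed while $u\in X^+$. Each such removal increases $b(u)$ by one, from a value that is at least $(1-\delta)q$. So a fixed $u$ occurs in at most $b_u-(1-\delta)q$ pairs. It follows that

$$2(1-\delta)q|X_0|<\sum_{v\in X_0}(b_v+d_v)\le2\sum_{v\in X_0}b_v-(1-\delta)q|X_0|.$$

No edge is counted twice in $\sum_vb_v$. Hence $e(G)>\frac32(1-\delta)q|X_0|\ge\frac32(1-\delta)^2q\,v(G)$, which contradicts (8). ∎

The next lemma combines a coupon collector estimate for a uniformly random coloring with the local lemma, in the manner of Molloy [Mol19] and Bernshteyn [Ber19]. Put

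$$\eta:=\tfrac{\delta}{4}\,e^{-6/\delta^2}.$$

**Lemma 16** (Sparing colors). *Let $q$ be large in terms of $\delta$. Consider a graph of maximum degree at most $3q/\delta$ whose vertex set is partitioned into $W$ and $Z$. Suppose that its vertices have finite lists of colors with*

$$|\mathcal L(w)|\ge\deg_W(w)+\delta q\quad(w\in W),\qquad|\mathcal L(z)|\ge\delta q\quad(z\in Z).$$

*Then $W$ has a proper coloring from the lists such that, for every $z\in Z$, at least $\eta q$ colors of $\mathcal L(z)$ appear on no neighbor of $z$ in $W$.*

*Proof.* Proper colorings of $W$ from the lists exist by the greedy algorithm. Choose one uniformly at random. Given the colors of all other vertices of $W$, the color of $w$ is uniform on a set of size at least $\delta q$. By averaging, given any information about the other vertices, $w$ receives any particular color with probability at most $p:=1/(\delta q)\le1/2$.

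Fix $z\in Z$, and let $w_1,\dots,w_t$ be its neighbors in $W$. Condition on the colors of all remaining vertices of $W$, and reveal the colors of $w_1,\dots,w_t$ in order. Let $a_i$ be the number of colors of $\mathcal L(z)$ that do not appear on $w_1,\dots,w_i$.

Given the first $i-1$ colors, with $a_{i-1}=a$, we have $a_i=a-1$ with probability at most $ap$, and $a_i=a$ otherwise. So for $0<\theta<1$ the conditional expectation of $\theta^{a_i}$ is at most

$$\theta^a+ap\,\theta^{a-1}(1-\theta)\le\big(\theta+p(1-\theta)\big)^a=\big(1-(1-p)(1-\theta)\big)^a.$$

Apply this for $i=t,\dots,1$, starting with $\theta=1/2$. Since $(1-p)^t\ge e^{-2pt}\ge e^{-6/\delta^2}$ and $a_0\ge\delta q$, we get

$$\mathbb E\big[2^{-a_t}\big]\le\big(1-\tfrac12(1-p)^t\big)^{a_0}\le e^{-2\eta q}.$$

By Markov's inequality, the event $A_z$ that $a_t<\eta q$ has probability at most $2^{\eta q}e^{-2\eta q}\le e^{-\eta q}$. This holds whatever the colors outside the neighborhood of $z$ are.

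Join two vertices of $Z$ if they have a common neighbor in $W$. This auxiliary graph has maximum degree at most $\Delta:=(3q/\delta)^2$. The events of the non-neighbors of $z$ are determined by the colors on which we conditioned. For large $q$ we have $e^{-\eta q}\le1/(4\Delta)$, so Lemma 6 applies. ∎

*Proof of Proposition 14.* Fix an integer $D>3/(\delta\eta)$. We use induction on $v(G)$, the empty graph being trivial. Take $X$ from Lemma 15 and color $G-X$ by induction.

For $v\in X$, call a color *free* if it appears on no neighbor of $v$ outside $X$, and *single* if it appears on exactly one. Let $Z$ be the set of vertices of $X$ with at least $\delta q$ free colors, and put $W:=X\setminus Z$. The list of a vertex in $Z$ consists of its free colors. The list of a vertex in $W$ consists of its free and its single colors.

Let $w\in W$ have $n_0<\delta q$ free colors and $n_1$ single colors. Then $b(w)\ge q-n_0>(1-\delta)q$, so $W\subseteq X^+$. Moreover, $b(w)\ge n_1+2(q-n_0-n_1)$. Together with (9) this gives

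$$|\mathcal L(w)|=n_0+n_1\ge2q-b(w)-n_0\ge\deg_W(w)+\delta q.$$

We may therefore color $W$ by Lemma 16, applied to $G[X]$. Afterwards every $z\in Z$ has at least $\eta q$ colors that appear on none of its neighbors outside $Z$.

Color $Z$ with these colors so that the number of monochromatic edges inside $Z$ is as small as possible, as in [Lov66]. Every $z\in Z$ then has at most $(3q/\delta)/(\eta q)<D$ neighbors of its own color. Otherwise we could switch to the available color that is least frequent among its neighbors.

A vertex of $W$ has at most one neighbor of its own color in $G$, so it lies in no 2-connected subgraph inside a color class. No monochromatic edge leaves $Z$. Hence every such subgraph lies within $Z$ or within $G-X$, and in both cases its maximum degree is less than $D$. ∎

*Proof of Theorem 3.* Choose $0<\delta<1/2$ with $\frac34(1-\delta)^2\ge\frac34-\varepsilon$. Take $D$ and $q_0$ from Proposition 14, and suppose that $q:=2^{r-1}\ge q_0$.

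A graph $G$ with $m(G)\le(\frac34-\varepsilon)2^r$ satisfies (8), so its vertices split into $q$ classes as in Proposition 14. By Lemma 5, the edges between different classes can be colored with $r-1$ colors so that each color forms a bipartite graph. None of these graphs contains $F$. Give color $r$ to all edges inside the classes. This color contains no 2-connected subgraph of maximum degree at least $D$, so it does not contain $F$ either. Thus $G$ is not $(F,r)$-Ramsey. ∎

## 6. Concluding remarks and open questions

- We conjecture that $m^*(C_\ell,r)=(\frac34+o(1))2^r$ when $r\to\infty$ and $\ell$ is odd and large in terms of $r$. The coloring in Section 5 does not prove this, because its blocks of bounded degree may contain long cycles. Regular host graphs give some evidence. By [HST03], for $q\ge2$ every graph of maximum degree at most $3q-1$ has a vertex $q$-coloring whose monochromatic components have order bounded in terms of $q$. Arguing as in the proof of Theorem 3, every regular Ramsey graph for a long odd cycle therefore has density at least $\frac34\cdot2^r$.

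- Some condition on the length is necessary in Theorem 2. By [KR05] and $R(3,3,3)=17$ we have $m^*(C_3,3)=8>\frac34\cdot2^3$. The compactness argument in Section 4.3 gives no explicit value of $L(r)$. From which length on does the bound $\frac34\cdot2^r$ hold?

- The function $g$ in (1) arises from iterated hypergraph Ramsey numbers of growing uniformity, and it is enormous. Cliques show that it must be at least exponential in the maximum degree. Is $m^*(F,2)\le2^{O(\Delta(F))}$?

- In the language of Theorem 1, the degree Ramsey problem asks whether $T'$ can be taken to be a star whenever $T$ is a star. Our host graphs have vertices of very large degree, so this problem remains open.
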